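\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\isol}{\iota_{\mathrm{sol}}}
\newcommand{\imsr}{\iota_{\mathrm{msr}}}
\newcommand{\ind}{\mathbf{1}}
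\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gram}{Gram}

\title[A short proof of the algorithmic threshold for projection pursuit]
{A short proof of the algorithmic threshold for high-dimensional projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $M$ independent standard gaussian points in $\R^N$, with $M/N\to\alpha\in(0,\infty)$, and project them on a direction that a Lipschitz algorithm selects from the sphere or the discrete cube. Huang, Sellke and Sun proved that the empirical distributions obtainable in this way are described by a one-dimensional stochastic control problem. We give a short proof of their theorem, for both the sphere and the cube.

The budget constraint of the control problem is derived at finite $N$ from gaussian integration by parts and the Poincar\'e and Cauchy--Schwarz inequalities. No overlap gap argument, spectral computation or tightness argument is needed. The matching algorithm is an ordinary approximate message passing iteration on the data matrix. The proof also extends the hardness statement from the Wasserstein metrics of order below two to the metric of order two.
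\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns \textbf{projection pursuit}, the search for a direction in which a high-dimensional point cloud looks non-gaussian \cite{FT74}. In the null model the points are the rows of an $M\times N$ matrix $G$ of independent standard gaussians, and $M/N\to\alpha\in(0,\infty)$. Put $A=G/\sqrt N$. A direction $x\in\R^N$ produces the empirical measure
\[
\mu_G(x)=\frac1M\sum_{a=1}^M\delta_{(Ax)_a}.
\]
The direction is sought in $S_N=\sqrt N\,\mathbb S^{N-1}$ (the \textbf{spherical} setting) or in $\Sigma_N=\{\pm1\}^N$ (the \textbf{Ising} setting). Maximizing the integral of a fixed function against $\mu_G(x)$ is the \textbf{perceptron} problem.

Huang, Sellke and Sun \cite{HSS26} determined which measures can be reached when $x$ is a Lipschitz function of the data. \textbf{We give a short proof of their main theorem \cite[Theorem 1.13]{HSS26}, which is Theorem~\ref{thm:main} below.} The introduction has five parts.
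\begin{itemize}
\item \S\ref{ss:results} describes the control problem and states the theorem informally.
\item \S\ref{ss:background} discusses earlier work and what we take from it.
\item \S\ref{ss:ideas} explains the argument.
\item \S\ref{ss:formal} contains the formal statement, and \S\ref{ss:org} the plan of the paper.
\end{itemize}

\subsection{Main results}\label{ss:results}

The definitions in this subsection are those of \cite{HSS26}. Let $\sP$ be the set of nondecreasing, absolutely continuous $p:[0,1]\to[0,1]$ with $p(1)=1$. Let $\sP_c$ consist of those $p\in\sP$ that are concave and have $p(0)=0$. We write
\[
s(t)=\big(p(t)+tp'(t)\big)^{1/2}.
\]

\begin{dfn}[admissible controls]\label{d:adm}
Let $B,W$ be standard Brownian motions and $U,U'$ uniform variables on $[0,1]$, all independent. In the Ising setting, a process $w$ is \textbf{admissible} if it is progressively measurable in the filtration of $(U',W)$, has $\E w_t^2=1$ for all $t$, and satisfies $\int_0^1w\,dW\in\{\pm1\}$ almost surely. In the spherical setting the only admissible process is $w\equiv1$.

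Given $p\in\sP$, a triple $(b,\sigma,w)$ is \textbf{admissible} if $w$ is admissible, the processes $b$ and $\sigma\ge0$ are progressively measurable in the filtration of $(U,B)$ and square integrable at each time, and the \textbf{budget constraint}
\begin{equation}\label{e:budget}
\E\Big[b_t^2+\frac{s(t)^2}{p(t)}(\sigma_t-1)^2\Big]\le\frac{(\E w_t)^2}{\alpha}
\end{equation}
holds for all $t\in[0,1]$.
\end{dfn}

\begin{dfn}[achievable measures]\label{d:ach}
Let $\cM$ be the set of laws of
\begin{equation}\label{e:endpoint}
\int_0^1\sqrt{p'(t)}\,b_t\,dt+\int_0^1s(t)\sigma_t\,dB_t
\end{equation}
over $p\in\sP$ and admissible $(b,\sigma,w)$. Let $\cM^c$ be the subset obtained with $p\in\sP_c$. Their closures in the Wasserstein metric $\bbW_2$ are $\ocM$ and $\ocM^c$.
\end{dfn}

These sets depend on $\alpha$ and on the setting; we treat the two settings together. It is enough to verify the conditions of Definition~\ref{d:adm} for almost every $t$, since on a null set of times the controls can be reset to the costless value $(0,1,1)$. The reading of \eqref{e:budget} on an interval where $p=0$ will not matter: such an interval contributes nothing to \eqref{e:endpoint}, and the admissible controls that we construct have $p>0$ on $(0,1]$.

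\begin{thm}[\textbf{informal statement}]
Lipschitz algorithms can make $\mu_G(x)$ approximate a measure $\mu$ exactly when $\mu\in\ocM$. Moreover $\ocM=\ocM^c$.
\end{thm}

\subsection{Background and related work}\label{ss:background}

\subsubsection{Projections and algorithms}
Typical projections of a high-dimensional cloud are close to gaussian \cite{DF84}, but exceptional ones exist when $M\asymp N$ \cite{BKN18}. Incremental approximate message passing (AMP) was developed for spin glasses in \cite{Mon19,EMS21}. It was applied to the spherical perceptron in \cite{ES22}, and Montanari and Zhou \cite{MZ24} used it to reach a set of spherical projections described by stochastic control. The algorithm in \cite{HSS26} is an incremental AMP that acts on a Brownian bridge of matrices.

\subsubsection{Hardness}
Sharp thresholds for Lipschitz algorithms come from the branching version \cite{HS25,HS23} of the overlap gap property \cite{GS17}; see \cite{MS26} for a recent application. In \cite{HSS26} a discrete budget constraint is proved using Subag's uniform concentration \cite{Sub24} and gaussian comparison inequalities. It is carried to the continuum through spatial rerandomization, tightness, smoothing and Fokker--Planck uniqueness, and a cycle of inclusions among control classes then identifies the limit.

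The closest later work we know is by Zhang and Sun \cite{ZS26}, who find the threshold density of the zero-margin Ising perceptron for this class of algorithms. For that problem they argue both directions directly. They follow the Brownian martingale of the clipped output, bound drift and variance together by a spectral estimate that is uniform over weights, and build solutions by alternating products with the data matrix. Our proof shares their use of clipping, continuous time and a single matrix. It needs no such spectral estimate, and it recovers the whole set of laws.

\subsubsection{Borrowed ideas}
The theorem and the control problem are due to \cite{HSS26}. We use none of the results of that paper, but we keep several of its ideas:
\begin{itemize}
\item revealing the input along a Brownian motion, and measuring time by the correlation function of \cite{HS25};
\item the shape of the AMP increments;
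\item rescaling a control to restore its budget, and completing a martingale by an absorbed Brownian motion;
\item deducing $\ocM=\ocM^c$ by passing through an algorithm of mean zero.
\end{itemize}
Splitting a local field into a cavity field and an Onsager reaction is classical \cite{TAP77,MPV87}. We implement it with the divergence operator of Malliavin calculus \cite{Nua06}, in analogy with the splitting of a semicircular operator into creation and annihilation parts \cite{HP93}. Approximating weak controls by piecewise constant ones is a standard device. The main new step is the derivation of the budget constraint in Section~\ref{s:budget}.

\subsection{Ideas of the proof}\label{ss:ideas}

Reveal the input as a Brownian motion with time parameter $\tau$, and let $x$ be the conditional mean of the output. Each projection $X_a=(Ax)_a$ is then an It\^o process. Its volatility is $\|\nabla X_a\|$, and its drift is the divergence $\beta_a=N^{-1/2}\sum_i\partial x_i/\partial G_{ai}$. Write
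\[
X_a=Z_a+\tau\beta_a ,
\]
and call $Z_a$ the \textbf{cavity field} of $x$ in row $a$. The Poincar\'e inequality shows that \textbf{the volatility of a cavity field is almost deterministic}. So the volatility of $X_a$ can depart from its baseline only through $\nabla\beta_a$, and the total cost of drift and volatility is at most
\[
\rho^2=N^{-1}\E\big[\|\beta\|^2+\tau\|\nabla\beta\|^2\big].
\]
Now exchange rows and columns, and form the cavity field $H_i$ of $\beta$ in column $i$. Its volatility is again almost deterministic, and the value is $\rho$. Integration by parts gives
\[
\rho^2=\frac1N\sum_i\E\langle\nabla H_i,\nabla x_i\rangle\le\rho\cdot\frac1N\sum_i\E\|\nabla x_i\|+o(1).
\]
After cancelling $\rho$ and changing time, this is \eqref{e:budget}.

A random row and a random column of the algorithm therefore supply a control at each finite $N$. It lives in a larger filtration than Definition~\ref{d:adm} allows, which is repaired by approximation with step processes. In the other direction, a step control gives two lists of functions, and the budget constraint says that their Gram matrices are at most the identity. An AMP iteration can run on any such lists, with independent noise making up the missing variance.

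\subsection{Formal definitions and theorem statement}\label{ss:formal}

The input of an algorithm is $\gamma=(G,g^{\aux})\in\R^D$, where $g^{\aux}$ is an independent standard gaussian vector of any finite dimension.

\begin{dfn}[Lipschitz algorithms and relaxed domains]
An \textbf{$L$-Lipschitz algorithm} is a map $\cA:\R^D\to\R^N$ that is $L$-Lipschitz for the Euclidean norms and satisfies $\E\|\cA(\gamma)\|^2=N$. Let $\Omega_N$ stand for $S_N$ or $\Sigma_N$, according to the setting, and put
$\Omega_N(\iota)=\{x:\dist(x,\Omega_N)\le\iota\sqrt N\}$.
\end{dfn}

\begin{thm}[\textbf{main result}]\label{thm:main}
The following hold in both the spherical and the Ising setting.
\begin{enumerate}[(a)]
\item Let $\mu\in\ocM$ and $\iota>0$. There are $L,c>0$ such that, for all large $N$, some $L$-Lipschitz algorithm has an output $x$ with
\[
\P\Big(x\in\Omega_N(\iota)\ \text{ and }\ \bbW_2(\mu_G(x),\mu)\le\iota\Big)\ge1-e^{-cN}.
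\]
\item Let $\fq\in[1,2]$ and $\imsr>0$. There is $\isol>0$ with the following property. For every $L$ there is $c>0$ such that, for all large $N$, the output $x$ of every $L$-Lipschitz algorithm satisfies
\[
\P\Big(x\notin\Omega_N(\isol)\ \text{ or }\ \bbW_\fq(\mu_G(x),\ocM)\le\imsr\Big)\ge1-e^{-cN}.
\]
\item $\ocM=\ocM^c$.
\end{enumerate}
\end{thm}

In \cite{HSS26}, part (b) is stated for $\fq<2$. We can include $\fq=2$ because we never extract a convergent subsequence of measures. We do not discuss the symmetrized variant \cite[Theorem 1.16]{HSS26}.

\subsection{Organization of the paper}\label{ss:org}

\begin{itemize}
\item Section~\ref{s:budget} proves the budget constraint at finite $N$ (Theorem~\ref{thm:budget}).
\item Section~\ref{s:sde} turns a Lipschitz map into a weak control (Theorem~\ref{thm:hard}).
\item Section~\ref{s:amp} turns an admissible control into a Lipschitz map of mean zero (Theorem~\ref{thm:amp}).
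\item Section~\ref{s:equiv} approximates weak controls by admissible ones (Theorem~\ref{thm:equiv}).
\item Section~\ref{s:conf} shows that $\mu_G(x)$ concentrates and concludes the proof.
\end{itemize}
Beyond textbook probability, the only outside input is the standard state evolution theorem, quoted as Proposition~\ref{p:se}.

\section{The budget constraint at finite $N$}\label{s:budget}

This section contains the central estimate. We recall gaussian facts in \S\ref{ss:basic}, study cavity fields in \S\ref{ss:cavity}, and prove the estimate in \S\ref{ss:duality}.

From now on $L\ge1$, and $N$ is large enough that $\alpha/2\le M/N\le2\alpha$. The letter $C$ denotes constants that depend only on $\alpha$. We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_2$ for the norm in $L^2(\P)$. The unit vector of $\R^D$ belonging to the entry $G_{ai}$ is $e_{ai}$, and $\partial_{ai}$ is the derivative along it. The full gradient is $\nabla$, and $\nabla_a$ is the gradient in row $a$. The heat semigroup is
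\[
P_\kappa f(\gamma)=\E f(\gamma+\sqrt\kappa\,\gamma'),\qquad\gamma'\sim\cN(0,I_D).
\]
If $f$ is Lipschitz and $\kappa>0$, then $P_\kappa f$ has bounded derivatives of every positive order. This justifies the integrations by parts below.

Fix an $L$-Lipschitz map $\cA:\R^D\to\R^N$ and $\tau\in(0,1)$. Define the following functions of $\gamma=(G,g^{\aux})$:
\begin{equation}\label{e:xXbeta}
x=P_{1-\tau}\cA,\qquad X_a=\frac1{\sqrt N}\sum_iG_{ai}x_i,\qquad\beta_a=\frac1{\sqrt N}\sum_i\partial_{ai}x_i .
\end{equation}
Taking expectations over $\gamma\sim\cN(0,\tau I_D)$, put
\begin{equation}\label{e:rm}
r=\Big(\frac{\E[\|x\|^2+\tau\|\nabla x\|^2]}N\Big)^{1/2},\qquad
m=\frac1N\sum_i\E\|\nabla x_i\|,\qquad
\vartheta_a=\frac{\|\nabla X_a\|-r}{\sqrt\tau}.
\end{equation}

\begin{thm}[budget constraint]\label{thm:budget}
The quantity $\cost(\tau)=M^{-1}\sum_a\E[\beta_a^2+\vartheta_a^2]$ satisfies
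\[
\cost(\tau)^{1/2}\le\Big(\frac NM\Big)^{1/2}m+\frac{CL}{N^{1/4}\sqrt{\tau(1-\tau)}} .
\]
\end{thm}

\subsection{Basic estimates}\label{ss:basic}

Let $\gamma\sim\cN(0,\tau I_D)$ with $\tau\le1$. The Poincar\'e inequality gives $\Var\phi\le\E\|\nabla\phi\|^2$. For $\ell$-Lipschitz $\phi$, gaussian concentration gives $\P(|\phi-\E\phi|\ge y)\le2e^{-y^2/(2\ell^2)}$. See \cite{BLM13} for both. If $\phi$ is also nonnegative, then
\begin{equation}\label{e:rms}
\E(\phi-\|\phi\|_2)^2=2\|\phi\|_2(\|\phi\|_2-\E\phi)\le2\Var\phi\le2\ell^2 .
\end{equation}

Define the operator $\delta_{ai}=G_{ai}-\tau\partial_{ai}$. Integration by parts and the product rule give
\begin{equation}\label{e:ibp}
\E[(\delta_{ai}\phi)\psi]=\tau\,\E[\phi\,\partial_{ai}\psi],\qquad
\nabla\delta_{ai}\phi=\phi\,e_{ai}+\delta_{ai}\nabla\phi .
\end{equation}
For a family $h=(h_i)_{i\le N}$ of vector-valued functions, these two rules yield
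\begin{equation}\label{e:skorokhod}
\E\Big\|\sum_i\delta_{ai}h_i\Big\|^2
=\tau\,\E\|h\|^2+\tau^2\sum_{i,j}\E\langle\partial_{aj}h_i,\partial_{ai}h_j\rangle
\le\E\|h\|^2+\E\|\nabla_ah\|^2 .
\end{equation}

Finally, a standard gaussian matrix has $\E\|G\|_\op\le\sqrt M+\sqrt N$ \cite[Theorem 7.3.1]{Ver18}. By concentration, $\|A\|_\op$ has bounded moments, and it is at most $K=2+2\sqrt\alpha$ with probability $1-e^{-cN}$. Let $\bar A$ be the Euclidean projection of $A$ onto the convex set $\{\|\cdot\|_\op\le K\}$. It is an $N^{-1/2}$-Lipschitz function of $G$. Hence, for a vector-valued function $u$ of the input,
\begin{equation}\label{e:product}
u\text{ is $\ell$-Lipschitz and }\|u\|\le R\sqrt N\quad\Longrightarrow\quad\bar Au\text{ is $(K\ell+R)$-Lipschitz},
\end{equation}
and the same is true with $\bar A^\top$ in place of $\bar A$.

\subsection{Cavity fields}\label{ss:cavity}

For the rest of this section $\gamma\sim\cN(0,\tau I_D)$. The row and column \textbf{cavity fields} of a function $u$, with values in $\R^N$ and $\R^M$ respectively, are
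\[
Z_a[u]=\frac1{\sqrt N}\sum_i\delta_{ai}u_i,\qquad H_i[u]=\frac1{\sqrt N}\sum_a\delta_{ai}u_a .
\]
By \eqref{e:ibp} their gradients are
\begin{equation}\label{e:gradZ}
\nabla Z_a[u]=\frac1{\sqrt N}\sum_i\big(u_ie_{ai}+\delta_{ai}\nabla u_i\big),\qquad
\nabla H_i[u]=\frac1{\sqrt N}\sum_a\big(u_ae_{ai}+\delta_{ai}\nabla u_a\big).
\end{equation}
In both cases set $R[u]=N^{-1/2}(\|u\|^2+\tau\|\nabla u\|^2)^{1/2}$ and $r[u]=\|R[u]\|_2$.

\begin{lem}\label{l:cavity}
Let $u=P_\kappa f$, where $0<\kappa\le1$ and $f:\R^D\to\R^N$ is $\ell$-Lipschitz. Then
\[
\sum_{a=1}^M\E\big(\|\nabla Z_a[u]\|-r[u]\big)^2\le\frac{C\ell^2}\kappa .
\]
If instead $f$ takes values in $\R^M$, the same bound holds for $\sum_{i}\E(\|\nabla H_i[u]\|-r[u])^2$.
\end{lem}

\begin{proof}
The second statement is the first one for the transposed matrix, up to a factor $M/N$. We prove the first.

\smallskip\noindent\textbf{Regularity.}
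The Jacobians $\nabla f$ and $\nabla u$ have $N$ rows and operator norm at most $\ell$, so $\|\nabla f\|^2,\|\nabla u\|^2\le\ell^2N$. For $e\in\R^D$ and any coordinate $j$,
\[
\partial_j\partial_eu(\gamma)=\kappa^{-1/2}\,\E_{\gamma'}\big[\gamma'_j\,\partial_ef(\gamma+\sqrt\kappa\,\gamma')\big].
\]
The $\gamma'_j$ are orthonormal, so Bessel's inequality gives $\|\partial_e\nabla u\|^2\le\kappa^{-1}P_\kappa\|\partial_ef\|^2$. Thus $\nabla u$ is $(\ell/\sqrt\kappa)$-Lipschitz. Summing over $e$ in a basis also gives $\|\nabla^2u\|^2\le\ell^2N/\kappa$. It follows that
\begin{equation}\label{e:influence}
I_a=\frac1N\E\big[\|\nabla_au\|^2+\|\nabla_a\nabla u\|^2\big]\qquad\text{satisfies}\qquad\sum_aI_a\le\frac{2\ell^2}\kappa .
\end{equation}
It also follows that $R[u]$ is $\ell\sqrt{2/(\kappa N)}$-Lipschitz, so by \eqref{e:rms}
\begin{equation}\label{e:c1}
\E(R[u]-r[u])^2\le\frac{4\ell^2}{\kappa N}.
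\end{equation}

\smallskip\noindent\textbf{Removing a row.}
Fix $a$, let $\E_a$ denote the average over row $a$, and write $u=\bar u+d$ with $\bar u=\E_au$. For a coordinate $j$ in row $a$ we have $\partial_jd=\partial_ju$. For any other coordinate, $\partial_jd=\partial_ju-\E_a\partial_ju$. Also $\nabla_a\nabla d=\nabla_a\nabla u$. By the Poincar\'e inequality in row $a$, each of $\E\|d\|^2$, $\E\|\nabla d\|^2$ and $\E\|\nabla_a\nabla d\|^2$ is therefore at most $NI_a$. From \eqref{e:gradZ} and \eqref{e:skorokhod} applied to $d$, and from $|R[u]-R[\bar u]|\le R[d]$, we obtain
\begin{equation}\label{e:c2}
\E\big\|\nabla Z_a[u]-\nabla Z_a[\bar u]\big\|^2\le6I_a,\qquad\E(R[u]-R[\bar u])^2\le2I_a .
\end{equation}

\smallskip\noindent\textbf{The independent part.}
Since $\bar u$ does not depend on row $a$,
\[
\nabla Z_a[\bar u]=\frac1{\sqrt N}\sum_i\bar u_ie_{ai}+\frac1{\sqrt N}\sum_iG_{ai}\nabla\bar u_i ,
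\]
and the two sums are orthogonal vectors. Hence $\E_a\|\nabla Z_a[\bar u]\|^2=R[\bar u]^2$. As $\|\nabla\bar u\|_\op\le\ell$, the norm $\|\nabla Z_a[\bar u]\|$ is an $(\ell/\sqrt N)$-Lipschitz function of row $a$. Applying \eqref{e:rms} in that row,
\begin{equation}\label{e:c3}
\E\big(\|\nabla Z_a[\bar u]\|-R[\bar u]\big)^2\le\frac{2\ell^2}N .
\end{equation}
Combine \eqref{e:c1}--\eqref{e:c3} by the triangle inequality, and sum over $a$ using \eqref{e:influence}.
\end{proof}

\subsection{Duality between rows and columns}\label{ss:duality}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Let $\rho=r[\beta]$, so that $N\rho^2=\E[\|\beta\|^2+\tau\|\nabla\beta\|^2]$. Note that $r=r[x]$ and $X_a=Z_a[x]+\tau\beta_a$. Therefore
\[
|\vartheta_a|\le\sqrt\tau\,\|\nabla\beta_a\|+\tau^{-1/2}\big|\|\nabla Z_a[x]\|-r\big| .
\]
Minkowski's inequality and Lemma~\ref{l:cavity}, with $\kappa=1-\tau$, give
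\begin{equation}\label{e:cost.rho}
\cost(\tau)^{1/2}\le\Big(\frac NM\Big)^{1/2}\rho+\frac{CL}{\sqrt{N\tau(1-\tau)}} .
\end{equation}

It remains to bound $\rho$. Now let $\kappa=(1-\tau)/2$. Derivatives commute with the heat semigroup, so $\beta=P_\kappa f$ with $f_a=N^{-1/2}\sum_i\partial_{ai}P_\kappa\cA_i$. If $G'$ is the matrix part of $\gamma'$, integration by parts gives
\[
f(\gamma)=(\kappa N)^{-1/2}\,\E_{\gamma'}\big[G'\cA(\gamma+\sqrt\kappa\,\gamma')\big].
\]
Since $\E\|G'\|_\op\le C\sqrt N$, the map $f$ is $(CL/\sqrt\kappa)$-Lipschitz. Lemma~\ref{l:cavity} thus applies to $H_i=H_i[\beta]$:
\begin{equation}\label{e:H}
\sum_i\E(\|\nabla H_i\|-\rho)^2\le\frac{CL^2}{\kappa^2}.
\end{equation}
On the other hand, \eqref{e:gradZ} and \eqref{e:ibp} give the exact identity
\[
\sum_i\E\langle\nabla H_i,\nabla x_i\rangle
=\frac1{\sqrt N}\sum_{a,i}\E\big[\beta_a\,\partial_{ai}x_i+\tau\langle\nabla\beta_a,\nabla\partial_{ai}x_i\rangle\big]
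=\sum_a\E\big[\beta_a^2+\tau\|\nabla\beta_a\|^2\big]=N\rho^2 .
\]
By Cauchy--Schwarz, \eqref{e:H} and $\|\nabla x\|^2\le L^2N$,
\[
\rho^2\le\frac1N\sum_i\E\big[\|\nabla H_i\|\,\|\nabla x_i\|\big]\le\rho\,m+\frac{CL^2}{\kappa\sqrt N}.
\]
If $\rho>m$ then $(\rho-m)^2\le\rho(\rho-m)$. So in all cases $\rho\le m+CL\kappa^{-1/2}N^{-1/4}$, and we substitute this in \eqref{e:cost.rho}.
\end{proof}

\section{Stochastic control description of Lipschitz maps}\label{s:sde}

Here we read a control off a Lipschitz map. We first relax Definition~\ref{d:adm} and state the result. Two approximation tools for later use appear in \S\ref{ss:step}, and the proof is in \S\ref{ss:hard}.

\begin{dfn}[weak controls]\label{d:weak}
Let $\omega:[0,1]\to[0,1]$ be measurable. A \textbf{weak control with allowance $\omega$} is a progressively measurable pair $v=(b,\theta)$, on any filtered space carrying a Brownian motion $B$, such that $\|v_t\|_2\le\omega(t)/\sqrt\alpha$ for almost every $t$. Its \textbf{endpoint}, for $p\in\sP$, is
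\begin{equation}\label{e:weak}
\int_0^1\sqrt{p'(t)}\,b_t\,dt+\int_0^1\big(s(t)+\sqrt{p(t)}\,\theta_t\big)\,dB_t .
\end{equation}
A \textbf{cube martingale} is a process $Y_t=Y_{q_0}+\int_{q_0}^tw\,dW$ on an interval $[q_0,q_1]\subseteq[0,1]$, on any filtered space with a Brownian motion $W$, such that $|Y_t|\le1$ and $\E Y_t^2=t$. In particular $\E w_t^2=1$ almost everywhere on $[q_0,q_1]$.

Let $\cW$ be the set of endpoint laws of weak controls, where the allowance is $\omega\equiv1$ in the spherical setting, and is $\omega(t)=|\E w_t|\,\ind_{[q_0,q_1]}(t)$ for some cube martingale in the Ising setting. Let $\cW^c$ be the subset obtained with $p\in\sP_c$.
\end{dfn}

An admissible triple is a weak control with allowance $|\E w_t|$ and the same endpoint: take $\theta=s(\sigma-1)/\sqrt p$ where $p>0$, and $\theta=0$ elsewhere.

For a Lipschitz map $\cA$ and a standard gaussian input, write
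\[
\mu(\cA)=\E\,\mu_G(\cA(\gamma)),\qquad q(\cA)=N^{-1}\E\|\cA(\gamma)\|^2 .
\]
Call $\cA$ \textbf{inner} if $q(\cA)\le1$ (spherical setting), or if it takes values in $[-1,1]^N$ (Ising setting).

\begin{thm}\label{thm:hard}
Let $\eps_N=|M/N-\alpha|+N^{-1/4}\sqrt{\log N}$. Every inner $L$-Lipschitz map satisfies
\[
\bbW_2(\mu(\cA),\cW)\le CL\eps_N+\sqrt{1-q(\cA)} .
\]
If $\E\cA=0$, the same bound holds with $\cW^c$ in place of $\cW$.
\end{thm}

\subsection{Step processes}\label{ss:step}

Convergence of processes will always mean convergence in $L^2(dt\otimes\P)$. By Cauchy--Schwarz and the It\^o isometry, the endpoint has the following \textbf{stability property}: as an element of $L^2(\P)$, the expression \eqref{e:weak} is jointly continuous in $v$ and in the coefficients
$(\sqrt{p'},s,\sqrt p)\in L^2\times L^2\times L^\infty$.

Let $n$ run over powers of two. An \textbf{$n$-step process} equals, on each interval $((k-1)/n,k/n]$, a square integrable $\cF_{(k-1)/n}$-measurable variable. Such processes are dense among the square integrable progressive ones. Indeed, simple processes are dense \cite[\S3.2]{KS91}, and their jump times can be rounded up to the grid.

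\begin{lem}\label{l:step}
\begin{enumerate}[(a)]
\item If $w$ is progressive and $\E w_t^2=1$ almost everywhere, there are $n$-step processes $w^n\to w$ with $\E(w^n_t)^2=1$.
\item Let $v$ have allowance $\omega$, and let $\omega^n:[0,1]\to[0,1]$ satisfy $(\omega-\omega^n)_+\to0$ in $L^2$. There are weak controls $v^n\to v$ with allowances $\omega^n$, each the product of an $n$-step process and a deterministic function. If $\omega^n$ is $n$-step, so is $v^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $n$-step $\tilde w^n\to w$ and put $w^n_t=\tilde w^n_t/\|\tilde w^n_t\|_2$, or $w^n_t=1$ if the denominator vanishes. Then $\|w^n_t-\tilde w^n_t\|_2=|1-\|\tilde w^n_t\|_2|\le\|w_t-\tilde w^n_t\|_2$.

(b) Take $n$-step $\tilde v^n\to v$, and multiply $\tilde v^n_t$ by the largest number in $[0,1]$ that makes its norm at most $\omega^n(t)/\sqrt\alpha$. This moves it by
\[
\big(\|\tilde v^n_t\|_2-\omega^n(t)/\sqrt\alpha\big)_+\le\|\tilde v^n_t-v_t\|_2+(\omega-\omega^n)_+(t)/\sqrt\alpha .\qedhere
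\]
\end{proof}

The next lemma is a form of the transfer theorem \cite[Theorem 6.10]{Kal02}.

\begin{lem}\label{l:transfer}
Let an $n$-step process have values $h_1,\dots,h_n$. Let $\zeta_k$ be an $\cF_{k/n}$-measurable element of a Polish space, independent of $\cF_{(k-1)/n}$. Without changing the joint law of $(h_k,\zeta_k)_{k\le n}$, we may take each $h_k$ to be a function of $\zeta_1,\dots,\zeta_{k-1}$ and of one uniform variable independent of all the $\zeta_j$.
\end{lem}

\begin{proof}
Split the uniform variable into $n$ independent ones. Use the $k$-th to sample $h_k$ from its conditional law given $(h_j,\zeta_j)_{j<k}$. In both constructions $\zeta_k$ is independent of $h_k$ and of the earlier pairs, so the joint laws agree by induction.
\end{proof}

\subsection{The control attached to a Lipschitz map}\label{ss:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\cA$ is constant then $\mu(\cA)=\cN(0,q(\cA))$. The control $v=0$ with $p(t)=t$ shows that $\cN(0,1)\in\cW^c$, and the bound follows. So assume that $\cA$ is not constant.

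Let $(\Gamma_\tau)_{\tau\le1}$ be a standard Brownian motion in $\R^D$. Let $a\in[M]$ and $i\in[N]$ be independent uniform indices, known at time zero. We evaluate the functions in \eqref{e:xXbeta}--\eqref{e:rm} at $\Gamma_\tau$. Then $x=\E[\cA(\Gamma_1)\mid\Gamma_\tau]$, and It\^o's formula gives
\[
dx_i=\langle\nabla x_i,d\Gamma_\tau\rangle=\|\nabla x_i\|\,d\hat W_\tau,\qquad
dX_a=\beta_a\,d\tau+\langle\nabla X_a,d\Gamma_\tau\rangle=\beta_a\,d\tau+(r+\sqrt\tau\,\vartheta_a)\,d\hat B_\tau .
\]
Here $\hat W$ and $\hat B$ are the Brownian motions obtained by integrating the normalized gradients against $d\Gamma$; a fixed unit vector is used when a gradient vanishes. The process $X_a$ starts at $0$, and at time $1$ its law is $\mu(\cA)$.

\smallskip\noindent\textbf{Enforcing the budget.}
Let $\lambda(\tau)$ be the largest number in $[0,1]$ with $\lambda\,\cost^{1/2}\le m/\sqrt\alpha$, and put
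\[
\tilde X=\int_0^1\lambda\beta_a\,d\tau+\int_0^1(r+\lambda\sqrt\tau\,\vartheta_a)\,d\hat B_\tau .
\]
Then
\[
\E(X_a(1)-\tilde X)^2\le2\int_0^1(1-\lambda)^2\,\E[\beta_a^2+\tau\vartheta_a^2]\,d\tau .
\]
The integrand is at most $(\cost^{1/2}-m/\sqrt\alpha)_+^2$, which Theorem~\ref{thm:budget} controls. It is also at most $CL^2$. This follows from $\tau\vartheta_a^2\le\|\nabla X_a\|^2+r^2$ and $r^2\le1+L^2$, together with
\[
\|\beta\|^2\le\|\nabla x\|^2\le L^2N,\qquad
\sum_a\|\nabla X_a\|^2\le\frac{2M}N\|x\|^2+2\|A\|_\op^2\|\nabla x\|^2 .
\]
Using $m\le L$, we conclude that
\begin{equation}\label{e:shrink}
\E(X_a(1)-\tilde X)^2\le CL^2\int_0^1\min\Big\{1,\ \Big|\frac MN-\alpha\Big|^2+\frac1{\sqrt N\,\tau(1-\tau)}\Big\}\,d\tau\le CL^2\eps_N^2 .
\end{equation}

\smallskip\noindent\textbf{Changing time.}
Let $\chi(\tau)=\E\|x\|^2/N$. The It\^o isometry gives $\chi'=\E\|\nabla x\|^2/N$, so $r^2=\chi+\tau\chi'$. By the Hermite expansion of $\cA$, the function $\chi$ is a nonconstant power series with nonnegative coefficients. It is therefore convex and strictly increasing, from $q_0=\|\E\cA\|^2/N$ to $q_1=q(\cA)$. Define $p=\chi^{-1}$ on $[q_0,q_1]$, with $p=0$ before $q_0$ and $p=1$ after $q_1$. Then $p\in\sP$, and $p\in\sP_c$ if $\E\cA=0$.

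For $t\in(q_0,q_1)$ set
\[
b_t=\sqrt{p'(t)}\,\lambda\beta_a,\qquad\theta_t=\sqrt{p'(t)}\,\lambda\vartheta_a,\qquad w_t=\sqrt{p'(t)}\,\|\nabla x_i\|,\qquad Y_t=x_i,
\]
with the right sides evaluated at $\tau=p(t)$. Put $b=\theta=0$ at all other times. On $[q_0,q_1]$, let $B$ and $W$ have the increments of $\int_0^{p(t)}\sqrt{\chi'}\,d\hat B$ and $\int_0^{p(t)}\sqrt{\chi'}\,d\hat W$. These are Brownian motions in the time-changed filtration, and we extend $B$ to $[0,1]$ by independent increments.

On $(q_0,q_1)$ we have $p'(t)\chi'(p(t))=1$, and so $s(t)=\sqrt{p'(t)}\,r$. Also $s=0$ before $q_0$ and $s=1$ after $q_1$. The endpoint \eqref{e:weak} is therefore $\tilde X+B_1-B_{q_1}$. Next, $dY=w\,dW$ and $\E Y_t^2=t$, so $Y$ is a cube martingale in the Ising setting. Finally, the choice of $\lambda$ gives
\[
\sqrt\alpha\,\|(b_t,\theta_t)\|_2\le\sqrt{p'(t)}\,m=\E w_t\le1 .
\]
Thus the law of $\tilde X+B_1-B_{q_1}$ lies in $\cW$, and it lies in $\cW^c$ if $\E\cA=0$. Together with \eqref{e:shrink} this proves the theorem.
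\end{proof}

\section{Matching AMP algorithms}\label{s:amp}

This section proves the converse direction. We quote state evolution in \S\ref{ss:se}, derive a convenient form of it in \S\ref{ss:gram}, and apply that form to a discretized control in \S\ref{ss:simulate}.

\begin{thm}\label{thm:amp}
Let $\mu\in\ocM$ and $\eps>0$. There is $L$ such that, for all large $N$, some inner $L$-Lipschitz map $\cA$ satisfies
\[
\E\cA=0,\qquad q(\cA)\ge1-\eps,\qquad\bbW_2(\mu(\cA),\mu)\le\eps .
\]
\end{thm}

\subsection{State evolution}\label{ss:se}

The following result goes back to \cite{Bol14,BM11,JM13}. This version, with memory and side information, is the gaussian case of \cite[Theorem 2.21]{WZF24}, after transposing and rescaling the matrix.

\begin{ppn}\label{p:se}
Let $\mathsf u,\mathsf v$ be gaussian vectors of fixed dimension. Let $f_k(h_1,\dots,h_{k-1},\mathsf v)$ for $k\le n+1$ and $g_k(z_1,\dots,z_k,\mathsf u)$ for $k\le n$ be real Lipschitz functions. Define recursively centered gaussian vectors $(z_k)_{k\le n+1}$ and $(h_k)_{k\le n}$, independent of $\mathsf u$ and $\mathsf v$, by
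\[
\E z_jz_k=\E f_jf_k,\qquad\E h_jh_k=\alpha\,\E g_jg_k ,
\]
and assume that both covariance matrices are nonsingular. Attach a copy of $\mathsf u$ to each row of $G$ and a copy of $\mathsf v$ to each column, independently of each other and of $G$. Iterate
\begin{equation}\label{e:amp}
\mathbf z_k=A\mathbf f_k-\sum_{j<k}\E[\partial_jf_k]\,\mathbf g_j,\qquad
\mathbf h_k=A^\top\mathbf g_k-\alpha\sum_{j\le k}\E[\partial_jg_k]\,\mathbf f_j ,
\end{equation}
where $\mathbf f_k\in\R^N$ and $\mathbf g_k\in\R^M$ result from applying $f_k$ and $g_k$ coordinatewise to the iterates and the attached vectors. Then the joint empirical law of $\mathbf z_1,\dots,\mathbf z_{n+1}$ and the copies of $\mathsf u$ converges to the law of $(z_1,\dots,z_{n+1},\mathsf u)$, in $\bbW_2$ and in probability. The same holds for $\mathbf h_1,\dots,\mathbf h_n$ and the copies of $\mathsf v$.
\end{ppn}

\subsection{AMP from two Gram matrices}\label{ss:gram}

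Let $\xi_0,\dots,\xi_n,\xi_*$ and $\eta_0,\dots,\eta_n$ be independent standard gaussians. A \textbf{scheme} consists of square integrable functions
\[
f_k(\eta_0,\dots,\eta_{k-1}),\qquad g_k(\xi_0,\dots,\xi_k)\qquad(1\le k\le n),\qquad F(\eta_0,\dots,\eta_n),
\]
whose Gram matrices $\Gram(f)=(\E f_jf_k)_{j,k}$ and $\Gram(g)=(\E g_jg_k)_{j,k}$ satisfy
\begin{equation}\label{e:gram}
\Gram(f)\preceq I,\qquad\alpha\Gram(g)\preceq I .
\end{equation}
The \textbf{output law} $\nu$ of the scheme is the law of
\begin{equation}\label{e:nu}
\sum_{k=1}^n\E[Ff_k]\,\xi_k+\sum_{k=1}^n\E[F\eta_k]\,g_k+\varrho(F)\,\xi_*,\qquad
\varrho(F)^2=\E F^2-\sum_{k=1}^n(\E[Ff_k])^2 .
\end{equation}
For fixed $n$, it depends continuously in $\bbW_2$ on $(f,g,F)$ in $L^2$. By \eqref{e:gram} and Bessel's inequality, the two sums in the random variable have norms at most $\|F\|_2$ and $\alpha^{-1/2}\|F\|_2$, and $\varrho$ is a seminorm bounded by $\|F\|_2$. So $\nu$ is a $C$-Lipschitz function of $F$, uniformly in $n$.

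Call a scheme \textbf{regular} if its functions are bounded and Lipschitz, and each of the families $(f_1,\dots,f_n,F)$ and $(g_1,\dots,g_n)$ is linearly independent. Every scheme is an $L^2$ limit of regular ones. To see this, multiply $f$ and $g$ by a constant slightly below one, which makes \eqref{e:gram} strict. Then approximate $F,f_1,\dots,f_n$ in turn by bounded Lipschitz functions, each outside the span of its predecessors, and do the same for $g_1,\dots,g_n$. If $|F|\le1$, this bound can be preserved.

\begin{lem}\label{l:scheme}
For a regular scheme there are maps $\cA^\circ_N$, with Lipschitz constants bounded in $N$ and coordinates in the range of $F$, such that
\[
\E\cA^\circ_N=e_N\ind\ \text{ with }e_N\to\E F,\qquad q(\cA^\circ_N)\to\E F^2,\qquad\bbW_2(\mu(\cA^\circ_N),\nu)\to0 .
\]
\end{lem}

\begin{proof}
Take the side information $\mathsf u=(\xi_0,\xi')$ and $\mathsf v=(\eta_0,\eta')$, where
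\[
\xi'\sim\cN(0,I-\Gram(f)),\qquad\eta'\sim\cN(0,I-\alpha\Gram(g))
\]
are independent of $\xi_0$ and $\eta_0$. Its copies are linear functions of $g^{\aux}$. Apply Proposition~\ref{p:se} with $f_{n+1}=F$, evaluating the functions of the scheme at
\[
\xi_k=z_k+\xi'_k,\qquad\eta_k=h_k+\eta'_k\qquad(1\le k\le n).
\]
If $(\eta_0,\dots,\eta_{k-1})$ is standard gaussian, then $(z_1,\dots,z_k)$ has as covariance the leading block of $\Gram(f)$, so $(\xi_0,\dots,\xi_k)$ is standard gaussian. In the same way $(\eta_0,\dots,\eta_k)$ is then standard gaussian. By induction this holds up to $k=n$, and regularity makes the covariances nonsingular.

Integration by parts gives $\E\partial_kF=\E[F\eta_k]$, so the last step of \eqref{e:amp} reads
\[
A\mathbf f_{n+1}=\mathbf z_{n+1}+\sum_{k=1}^n\E[F\eta_k]\,\mathbf g_k .
\]
The variable $z_{n+1}$ is jointly gaussian with $\xi_0,\dots,\xi_n$. Its variance is $\E F^2$, it is uncorrelated with $\xi_0$, and its covariance with $\xi_k$ is $\E[Ff_k]$. Hence $\mu_G(\mathbf f_{n+1})\to\nu$ in $\bbW_2$, in probability. Likewise the empirical law of $\mathbf f_{n+1}$ tends to the law of $F$.

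Let $\cA^\circ_N$ be the vector $\mathbf f_{n+1}$ computed with $\bar A$ in place of $A$. This changes the output with probability at most $e^{-cN}$. By \eqref{e:product} and induction along the iteration, $\cA^\circ_N$ has a bounded Lipschitz constant. It commutes with permutations of the columns and their side information, so its coordinates have a common mean $e_N$. The first two limits follow by bounded convergence. For the third, convexity gives
\[
\bbW_2(\mu(\cA^\circ_N),\nu)^2\le\E\,\bbW_2(\mu_G(\cA^\circ_N),\nu)^2 .
\]
The integrand is $O(1+\|A\|_\op^2)$, hence uniformly integrable, and it tends to zero in probability.
\end{proof}

\subsection{Simulating a control}\label{ss:simulate}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
We may assume $\mu\in\cM$. Then $\mu$ is the endpoint law of a weak control $v$ with allowance $|\E w_t|$, for some admissible $w$ and $p\in\sP$.

\smallskip\noindent\textbf{Discretization.}
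Lemma~\ref{l:step} gives $n$-step processes $w^n\to w$ and $v^n\to v$ whose values $w_k$ and $(b_k,\theta_k)$ satisfy
\begin{equation}\label{e:disc}
\E w_k^2=1,\qquad\alpha\,\E[b_k^2+\theta_k^2]\le(\E w_k)^2 .
\end{equation}
Let $\xi_k$ and $\eta_k$ be $\sqrt n$ times the $k$-th increments of $B$ and $W$. Put $t_k=k/n$ and $p_k=p(t_k)$, and define
\[
Y_k=\frac1{\sqrt n}\sum_{j=1}^kw_j\eta_j,\qquad s_k=(p_kt_{k-1}-p_{k-1}t_{k-2})^{1/2},
\]
with $t_{-1}=0$ and $Y_{-1}=Y_0=0$. Then $(Y_k)$ is a martingale with $\E Y_k^2=t_k$, and $Y_n\to\int_0^1w\,dW$ in $L^2$.

The step functions with values $p_{k-1}$ converge uniformly to $p$, and those with values $n(p_k-p_{k-1})$ converge to $p'$ in $L^1$. For $k\ge2$ we have $ns_k^2=p_{k-1}+t_{k-1}\,n(p_k-p_{k-1})$, so those with values $ns_k^2$ converge to $s^2$ in $L^1$. By the stability property, the law of
\[
X^n=\sum_{k=1}^ns_k\xi_k+\frac1{\sqrt n}\sum_{k=1}^n\big(\sqrt{p_k-p_{k-1}}\,b_k+\sqrt{p_{k-1}}\,\theta_k\xi_k\big)
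\]
tends to $\mu$ in $\bbW_2$. By Lemma~\ref{l:transfer}, with the uniform variables generated from $\xi_0$ and $\eta_0$, we may take $b_k,\theta_k$ to be functions of $\xi_0,\dots,\xi_{k-1}$, and $w_k$ to be a function of $\eta_0,\dots,\eta_{k-1}$.

\smallskip\noindent\textbf{The scheme.}
Define
\[
f_k=\frac{p_kY_{k-1}-p_{k-1}Y_{k-2}}{s_k},\qquad
g_k=\frac{\sqrt{p_k-p_{k-1}}\,b_k+\sqrt{p_{k-1}}\,\theta_k\xi_k}{\E w_k},\qquad F=Y_n .
\]
Here and in the next two displays a zero denominator comes with an almost surely zero numerator, and we read the fraction as zero. To check \eqref{e:gram}, let $V$ be an independent uniform variable on $[0,1]$. Then $f_k$ and $g_k$ are the averages over $V$ of
\[
\tilde f_k=\frac{\ind\{V\le p_k\}Y_{k-1}-\ind\{V\le p_{k-1}\}Y_{k-2}}{s_k}
\]
and
\[
\tilde g_k=\frac1{\E w_k}\Big(\frac{\ind\{p_{k-1}<V\le p_k\}}{\sqrt{p_k-p_{k-1}}}\,b_k+\frac{\ind\{V\le p_{k-1}\}}{\sqrt{p_{k-1}}}\,\theta_k\xi_k\Big).
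\]
For $j\le k$, the inner product of $\ind\{V\le p_j\}Y_{j-1}$ and $\ind\{V\le p_k\}Y_{k-1}$ is $p_jt_{j-1}$. So the $\tilde f_k$ are orthogonal, with norms at most one. For $j<k$, the first term of $\tilde g_k$ has support disjoint from that of $\tilde g_j$, and the second term contains the independent centered factor $\xi_k$. So the $\tilde g_k$ are orthogonal, and $\alpha\,\E\tilde g_k^2\le1$ by \eqref{e:disc}. Averaging over $V$ is a contraction in $L^2$, which proves \eqref{e:gram}.

The martingale property gives $\E[Ff_k]=s_k$ and $\E[F\eta_k]=\E w_k/\sqrt n$. Also $\varrho(F)^2=1-p_nt_{n-1}=1/n$. Thus \eqref{e:nu} equals $X^n+\xi_*/\sqrt n$, and the output law tends to $\mu$ as $n\to\infty$.

\smallskip\noindent\textbf{Conclusion.}
In the Ising setting, clip $F$ to $[-1,1]$. As $Y_n$ converges in $L^2$ to a sign, this changes $F$, and hence $\nu$, by $o(1)$ as $n\to\infty$. Given $\delta>0$, we can therefore choose $n$ and then a regular scheme with
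\[
\bbW_2(\nu,\mu)<\delta,\qquad|\E F|<\delta,\qquad|\E F^2-1|<\delta,
\]
and with $|F|\le1$ in the Ising setting. Take $\cA^\circ_N$ from Lemma~\ref{l:scheme} and put
$\cA=(\cA^\circ_N-e_N\ind)/(1+\delta)$.
For large $N$ this map is inner, has mean zero, and has $q(\cA)\ge1-O(\delta)$. Subtracting $e_N\ind$ moves $\mu(\cA^\circ_N)$ by at most $|e_N|$ in $\bbW_2$, and the division rescales it. So $\bbW_2(\mu(\cA),\mu)=O(\delta)$, with a constant depending only on $\mu$. It remains to take $\delta$ small.
\end{proof}

\section{Equivalence of the control problems}\label{s:equiv}

We now show that weak controls yield nothing beyond $\ocM$. The Ising endpoint condition is handled in \S\ref{ss:ising}, and the pair $(b,\sigma)$ in \S\ref{ss:strong}.

\begin{thm}\label{thm:equiv}
In both settings, $\cW\subseteq\ocM$ and $\cW^c\subseteq\ocM^c$.
\end{thm}

\subsection{The Ising endpoint condition}\label{ss:ising}

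In this subsection, admissibility refers to the Ising setting.

\begin{lem}\label{l:complete}
Let $T<1$, and let $Y_T\in[-1,1]$ be $\cF_T$-measurable. Let $V$ be absolutely continuous and strictly increasing on $[T,1]$, with $V(T)=\E Y_T^2$ and $V(1)=1$. There is a progressive $w$ on $[T,1]$ with $\E w_t^2=V'(t)$ almost everywhere and $Y_T+\int_T^1w\,dW\in\{\pm1\}$ almost surely.
\end{lem}

\begin{proof}
Let $\psi(c)$ be the second moment at time $c$ of a Brownian motion started from $Y_T$ and absorbed at $\pm1$. Its derivative is the probability of not yet being absorbed, which is positive and nonincreasing. Also $\psi(\infty)=1$. So $c(t)=\psi^{-1}(V(t))$ is locally absolutely continuous on $[T,1)$ and tends to infinity. Take $w_t=\sqrt{c'(t)}$ until $Y_T+\int_T^t\sqrt{c'}\,dW$ reaches $\pm1$, and $w_t=0$ afterwards. The resulting martingale has second moment $\psi(c(t))=V(t)$, and it is absorbed before time $1$.
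\end{proof}

The case $T=0$, $Y_0=0$, $V(t)=t$ shows that admissible processes exist.

\begin{lem}\label{l:ising}
For every cube martingale there are admissible $w^n$ with $\int_{q_0}^{q_1}|\E w^n_t-\E w_t|\,dt\to0$.
\end{lem}

\begin{proof}
\textbf{Starting from zero.}
If $q_0>0$, let $S_t$ be the stochastic integral of an admissible process, independent of the given filtration. Replace $Y$ by $Y_{q_0}S_{t/q_0}$ on $[0,q_0]$ and by $S_1Y_t$ on $[q_0,q_1]$, regarding $\cF_{q_0}$ as known at time zero. This is a cube martingale on $[0,q_1]$. After time $q_0$ its integrand against the Brownian increments $S_1\,dW$ is still $w$. So we may assume $q_0=0<q_1$.

\smallskip\noindent\textbf{Reducing the filtration.}
Fix $T<q_1$. Lemma~\ref{l:step}(a) gives step processes $\tilde w^n\to w$ on $[0,T]$ with unit second moments. For $\eps\in(0,1)$, let $\hat w=(1-\eps)\tilde w^n$ until the integral $\hat Y_t=\int_0^t\hat w\,dW$ reaches $\pm1$, and let $\hat w=0$ afterwards. Since $|Y|\le1$, stopping by time $T$ requires $\sup_{t\le T}|\int_0^t(\tilde w^n-w)\,dW|\ge\eps$. By Doob's inequality this has probability tending to zero. Letting $n\to\infty$ and then $\eps\to0$, we obtain processes with
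\[
\hat w\to w\ \text{ on }[0,T],\qquad\E\hat w_t^2\le1,\qquad|\hat Y_t|\le1 .
\]
In particular $\E\hat w_t\to\E w_t$ in $L^1([0,T])$, and $\E\hat Y_T^2\to T$. Apply Lemma~\ref{l:transfer} to $\tilde w^n$, with $\zeta_k$ the path of increments of $W$ over the $k$-th interval. We may then take $\hat w$ to be progressive in the filtration of $W$ and a uniform variable, without changing these expectations.

\smallskip\noindent\textbf{Restoring the variance.}
By Lemma~\ref{l:complete}, extend $\hat w$ to $[T,1]$ so that $\hat Y_1\in\{\pm1\}$ and $\E\hat w_t^2$ equals the constant $(1-\E\hat Y_T^2)/(1-T)$ there. This constant tends to one. Fix $\delta\in(0,1)$. Far enough along the approximation, $(1-\delta)\E\hat w_t^2<1$ almost everywhere on $[0,1]$. Then
\[
V(t)=\frac{t-(1-\delta)\E\hat Y_t^2}\delta
\]
increases strictly from $0$ to $1$. Let $w^\circ$ be given by Lemma~\ref{l:complete} for this $V$, starting from $0$ at time zero.

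Split $U'$ into the uniform variable used above and an independent coin. According to the coin, follow $\hat w$ with probability $1-\delta$ and $w^\circ$ with probability $\delta$. The resulting process has second moment one and its integral ends at $\pm1$, so it is admissible. Its mean is within $2\delta$ of $\E\hat w_t$ in $L^1([0,1])$, because $\hat w$ and $w^\circ$ both have norm one in $L^2(dt\otimes\P)$. Finally, the interval $[T,q_1]$ contributes at most $2(q_1-T)$ to the integral in the statement. Let $\delta\to0$ and $T\to q_1$.
\end{proof}

\subsection{From weak to admissible controls}\label{ss:strong}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let a law in $\cW$ be given by $p$ and a weak control $v$ with allowance $\omega$. Replacing $p$ by $(1-\eps)p+\eps t$ preserves $\sP$ and $\sP_c$. By the stability property we may thus assume that $p>0$ on $(0,1]$.

Choose admissible $w^n$ such that $\omega^n(t)=|\E w^n_t|$ satisfies $(\omega-\omega^n)_+\to0$ in $L^2$. In the spherical setting take $w^n\equiv1$, and in the Ising setting use Lemma~\ref{l:ising}. Lemma~\ref{l:step}(b) gives $v^n=(b^n,\theta^n)\to v$ with allowances $\omega^n$, and the endpoints converge in $L^2$. Put
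\[
\tilde\sigma^n=1+\frac{\sqrt p}s\,\theta^n,\qquad\sigma^n=|\tilde\sigma^n|,\qquad
dB^n=\big(\ind\{\tilde\sigma^n\ge0\}-\ind\{\tilde\sigma^n<0\}\big)\,dB .
\]
Then $B^n$ is a Brownian motion in the same filtration, and the endpoint of $v^n$ is \eqref{e:endpoint} for $(b^n,\sigma^n,B^n)$. We have $|\sigma^n-1|\le\sqrt p\,|\theta^n|/s\le|\theta^n|$. So $\sigma^n_t$ is square integrable, and $(b^n,\sigma^n,w^n)$ satisfies \eqref{e:budget}.

The pair $(b^n_t,\sigma^n_t)$ is a deterministic function of $t$ and of the current value of an $n$-step process. Apply Lemma~\ref{l:transfer} to that process, with $\zeta_k$ the path of increments of $B^n$ over the $k$-th interval. The controls become progressive in the filtration of $B^n$ and a uniform variable, and the endpoint law is unchanged. This law therefore lies in $\cM$, and in $\cM^c$ if $p\in\sP_c$. Let $n\to\infty$.
\end{proof}

\section{Confinement and proof of the main theorem}\label{s:conf}

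The results so far concern the averaged measure $\mu(\cA)$. In \S\ref{ss:conc} we compare it with the random measure $\mu_G(\cA)$, and in \S\ref{ss:final} we prove Theorem~\ref{thm:main}.

\subsection{Concentration of the empirical measure}\label{ss:conc}

\begin{lem}\label{l:conc}
For all $L$ and $\delta>0$ there is $c>0$ such that, for all large $N$, every $L$-Lipschitz map with $q(\cA)\le1$ satisfies
\[
\P\big(\bbW_2(\mu_G(\cA),\mu(\cA))>\delta\big)\le e^{-cN}.
\]
\end{lem}

\begin{proof}
Implicit constants in this proof depend only on $\alpha$ and $L$. Let $\bar x$ be the projection of $\cA(\gamma)$ onto the ball of radius $2\sqrt N$. Then $\bar A\bar x=A\cA$ outside an event of probability $e^{-cN}$. Let $y$ be the vector $\bar A\bar x$ sorted in nondecreasing order, so that $\|y\|\le2K\sqrt N$. Sorting is $1$-Lipschitz, so $y$ is $(KL+2)$-Lipschitz by \eqref{e:product}. The Poincar\'e inequality gives $\operatorname{Cov}(y)\preceq(KL+2)^2I$.

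We use the familiar fact that a monotone vector is close to its block averages. Let $k=\lceil M^{1/3}\rceil$. Set aside the first $k^2$ and the last $k^2$ coordinates, and divide the others into at most $k^2$ consecutive blocks of length at most $k$. Let $Q$ be the orthogonal projection that fixes the coordinates set aside and averages over each block. Its rank is at most $3k^2$. By monotonicity, every coordinate in a block has absolute value at most $\|y\|/k$. So the oscillations of $y$ over the blocks sum to at most $2\|y\|/k$, and $\|y-Qy\|^2\le4\|y\|^2/k$. Therefore
\[
\E\|y-\E y\|^2\le3k^2(KL+2)^2+\E\|y-Qy\|^2=O(N^{2/3}).
\]

Let $\nu$ be the empirical law of the deterministic vector $\E y$. Outside the exceptional event, $\bbW_2(\mu_G(\cA),\nu)\le\|y-\E y\|/\sqrt M$. By gaussian concentration this is at most $\delta/2$ with probability $1-e^{-cN}$. Moreover, by convexity,
\[
\bbW_2(\mu(\cA),\nu)^2\le\E\,\bbW_2(\mu_G(\cA),\nu)^2=O(N^{-1/3}).
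\]
Here the exceptional event is negligible by Cauchy--Schwarz, since $\E\|A\cA\|^4=O(N^2)$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Achievability, hardness and concavity}\label{ss:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event $\|A\|_\op\le K$, all $x,x'\in\R^N$ satisfy
\begin{equation}\label{e:move}
\bbW_2(\mu_G(x),\mu_G(x'))\le C\|x-x'\|/\sqrt N .
\end{equation}

(a) Take $\cA$ from Theorem~\ref{thm:amp}, with $\eps<1/2$. By gaussian concentration and Lemma~\ref{l:conc}, with probability $1-e^{-cN}$ we have $\|A\|_\op\le K$ and
\[
\big|\|\cA\|^2-N\big|\le2\eps N,\qquad\bbW_2(\mu_G(\cA),\mu)\le2\eps .
\]
The first bound gives $\dist(\cA,\Omega_N)^2\le2\eps N$. This is clear for the sphere, and for the cube it follows from $(1-|z|)^2\le1-z^2$ on $[-1,1]$. Now $\cA/\sqrt{q(\cA)}$ is a $2L$-Lipschitz algorithm, and on the same event it lies within $C\eps\sqrt N$ of $\cA$. By \eqref{e:move} it has the required properties once $\eps$ is small.

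(b) Since $\bbW_\fq\le\bbW_2$, it is enough to treat $\fq=2$. In the spherical setting an $L$-Lipschitz algorithm is inner and has $q(\cA)=1$. The claim then follows, for any $\isol$, from Theorems~\ref{thm:hard} and~\ref{thm:equiv} and Lemma~\ref{l:conc}.

In the Ising setting let $\Delta=\dist(\cA,\Sigma_N)/\sqrt N$, which is $(L/\sqrt N)$-Lipschitz. If $\E\Delta>2\isol$, then $\Delta>\isol$ with probability $1-e^{-cN}$, and we are done. Otherwise let $\cA'$ be obtained by clipping each coordinate of $\cA$ to $[-1,1]$. This map is inner and $L$-Lipschitz, and $\|\cA-\cA'\|\le\Delta\sqrt N$. Since $1-z^2\le2(1-|z|)$, we have $1-q(\cA')\le2\E\Delta\le4\isol$. Apply Theorems~\ref{thm:hard} and~\ref{thm:equiv} and Lemma~\ref{l:conc} to $\cA'$, and use \eqref{e:move}. With probability $1-e^{-cN}$, either $\Delta>\isol$ or
\[
\bbW_2(\mu_G(\cA),\ocM)\le C\isol+2\sqrt{\isol}+CL\eps_N .
\]
Choose $\isol$, depending only on $\alpha$ and $\imsr$, so that the first two terms sum to at most $\imsr/2$. The last term is at most $\imsr/2$ for large $N$.

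(c) Clearly $\ocM^c\subseteq\ocM$. Let $\mu\in\ocM$ and $\eps>0$. The map $\cA$ of Theorem~\ref{thm:amp} has mean zero, so Theorems~\ref{thm:hard} and~\ref{thm:equiv} give
\[
\bbW_2(\mu,\ocM^c)\le\eps+CL\eps_N+\sqrt\eps .
\]
Letting $N\to\infty$ and then $\eps\to0$ shows that $\mu\in\ocM^c$.
\end{proof}

\end{document}
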